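\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\ssm}{s_{\mathrm{SM}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Chern classes of Richardson cells and of rank strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove several cases, in all Lie types, of Kumar's conjecture that the Chern--Schwartz--MacPherson class of a Richardson cell $R^\circ_{u,w}\subset G/B$ is a non-negative combination of Schubert classes. The conjecture holds whenever $\ell(w)-\ell(u)$ exceeds the reflection length of $u^{-1}w$ by at most two, and it holds in codimension two whenever $u=e$ or $w=w_0$. It also holds for all cells of dimension at most five, or at most six if $G$ is simply laced. The main tools are the instability and vanishing theorems of Bogomolov, applied on surfaces cut out by general translates of Schubert varieties. The conjecture remains open in general. In addition, we settle Zhang's log-concavity conjecture for the Chern--Schwartz--MacPherson classes of the rank strata of general, symmetric and skew-symmetric matrices.
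\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns positivity properties of Chern--Schwartz--MacPherson (CSM) classes, mainly for the Richardson cells in the flag variety $X=G/B$ of a connected complex reductive group. The CSM class of a Schubert cell is a non-negative combination of Schubert classes, by work of Huh \cite{Huh} for Grassmannians and of Aluffi--Mihalcea--Sch\"urmann--Su \cite{AMSS} in general. Kumar conjectured that the same is true for Richardson cells \cite[Conjecture~B]{Kumar}, and a similar conjecture was made by Xiong. Computer calculations by Rim\'anyi and Mihalcea confirm it for $SL_5$ and in rank two \cite{Kumar}. In type A, Fan--Guo--Xiong \cite{FGX} obtained positive Pieri rules and deduced a weaker, monomial form of the conjecture. A consequence of the conjecture, the sign rule for Euler characteristics of general triple intersections of Schubert cells, was proved by Sch\"urmann--Simpson--Wang \cite{SSW}. We do not prove Kumar's conjecture in full. We prove it for several families which exist in every Lie type and in arbitrarily large rank. We also give a complete proof of a conjecture of Zhang on rank strata of matrices.

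Fix opposite Borel subgroups $B,B^-$, with maximal torus $T=B\cap B^-$, Lie algebra $\ft$ of $T$, Weyl group $W$ and longest element $w_0$. We write $X_w^\circ=BwB/B$ and $X^u_\circ=B^-uB/B$ for the Schubert cells, and $X_w$, $X^u$ for their closures. For $u\leq w$, the \defi{Richardson cell} $R^\circ_{u,w}=X_w^\circ\cap X^u_\circ$ is smooth and irreducible. We define integers $a^v_{u,w}$ by
\[
\csm(R^\circ_{u,w})=\sum_{v\in W}a^v_{u,w}\,[X_v],
\]
so that Kumar's conjecture asserts that $a^v_{u,w}\geq 0$. Throughout, we let
\[
d=\ell(w)-\ell(u)=\dim R^\circ_{u,w},\qquad s=\rk(w-u:\ft^*\to\ft^*).
\]
The number $s$ is the \defi{reflection length} of $u^{-1}w$, the least number of reflections with this product \cite{Carter}. We have $s\leq d$ and $s\equiv d \pmod 2$. The coefficient $a^v_{u,w}$ vanishes unless
\begin{equation}\label{eq:range}
\ell(v)\in\{s,\,s+2,\,\dots,\,d\}
\end{equation}
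(see Section~\ref{sec:paths}; the parity condition is \cite[Theorem~A]{Kumar}). For $\ell(v)=d$ it is a Littlewood--Richardson coefficient, so there is nothing to prove when $d=s$. Our first result settles the next case.

\begin{theorem}\label{thm:defect}
If $d\leq s+2$ then $a^v_{u,w}\geq 0$ for all $v\in W$.
\end{theorem}

\begin{example}\label{ex:defect}
For $G=SL_3$ and $(u,w)=(e,w_0)$ we have $d=3$, $s=1$, and
\[
\csm(R^\circ_{e,w_0})=[X]+[X_{s_1}]+[X_{s_2}].
\]
More generally, start with any pair for which $d=s$, such as $u=e$ and $w$ a Coxeter element, and replace $w$ by an element that covers it in the Bruhat order. The resulting pair satisfies $d\leq s+2$, so Theorem~\ref{thm:defect} applies to cells of arbitrarily large dimension.
\end{example}

The next result puts no restriction on $d-s$. It concerns the first term of the CSM class below the fundamental class.

\begin{theorem}\label{thm:bigcell}
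If $u=e$ or $w=w_0$, then $a^v_{u,w}\geq 0$ for all $v$ with $\ell(v)=d-2$.
\end{theorem}

The proof identifies these coefficients with dimensions of cohomology groups, see \eqref{eq:h1}. Together with a reduction to Levi subgroups, the two theorems give the following.

\begin{theorem}\label{thm:small}
We have $a^v_{u,w}\geq 0$ if $\ell(v)\leq 2$ or $d\leq 5$. If $G$ is simply laced, then the same holds if $\ell(v)\leq 3$ or $d\leq 6$.
\end{theorem}

The general case of codimension two is related to the geography of surfaces. We show in Proposition~\ref{prop:signature} that it would force every two-dimensional general triple intersection of Schubert cells to have logarithmic Chern numbers satisfying $c_1^2\leq 2c_2$.

Finally, consider the projective space of $m\times n$ matrices, or of $n\times n$ symmetric or skew-symmetric matrices. Let $O$ be the locus of matrices of a fixed rank, and write
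\[
\csm(O)=\sum_j\gamma_j\,[\PP^j].
\]
Zhang gave formulas for the $\gamma_j$, and conjectured that they form a non-negative log-concave sequence \cite{Zhang1,Zhang2}. Each such $O$ is a \defi{spherical orbit}: an orbit of a connected reductive group in which a Borel subgroup has a dense orbit.

\begin{theorem}\label{thm:logconcave}
If $O$ is a spherical orbit for a linear action on a projective space, then the sequence $(\gamma_j)$ is non-negative, log-concave, and has no internal zeros. In particular, Zhang's conjecture holds.
\end{theorem}

The non-negativity here goes back to Brion and Joshua \cite{BJ}. The log-concavity comes from the method that Huh \cite{Huh} used for Schubert cells in Grassmannians.

\bigskip

\noindent{\bf Organization.} Section~\ref{sec:log} expresses $a^v_{u,w}$ through a logarithmic tangent bundle and establishes two properties of this bundle. In Section~\ref{sec:surfaces} we restrict the bundle to surfaces and prove Theorems~\ref{thm:defect} and~\ref{thm:bigcell}. Theorem~\ref{thm:small} is proved in Section~\ref{sec:paths}, and triple intersections are discussed in Section~\ref{sec:triple}. Section~\ref{sec:matrices}, which can be read on its own, contains the proof of Theorem~\ref{thm:logconcave}.

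\section{The logarithmic tangent bundle}\label{sec:log}

We first recall the standard compactification of a Richardson cell. Let $Z_w\to X_w$ and $Z^u\to X^u$ be Bott--Samelson resolutions, which are equivariant for $B$ and $B^-$ respectively. Their \defi{boundaries} $\partial Z_w$ and $\partial Z^u$ are the preimages of $X_w\setminus X_w^\circ$ and $X^u\setminus X^u_\circ$. Set
\[
Y=Y_{u,w}=Z_w\times_X Z^u,\qquad \pi:Y\to X,
\]
and let $D\subset Y$ be the sum of the pullbacks of the two boundaries. By \cite[Section~4.2]{Brion} and \cite[Appendix~A]{KLS}:
\begin{itemize}
\item $Y$ is a smooth irreducible projective $T$-variety;
\item $D$ is a $T$-stable reduced divisor with simple normal crossings, and $\pi$ identifies $Y\setminus D$ with $R^\circ_{u,w}$;
\item $K_Y+D\sim 0$.
\end{itemize}
The bundle
\[
E=T_Y(-\log D)
\]
therefore has rank $d$ and trivial determinant. The CSM class of the complement of a simple normal crossings divisor is the total Chern class of the logarithmic tangent bundle \cite{Aluffi}. Since the classes $[X^v]$ are dual to the classes $[X_v]$, we get
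\begin{equation}\label{eq:a-integral}
a^v_{u,w}=\int_Y c_{d-\ell(v)}(E)\cdot\pi^*[X^v].
\end{equation}

\begin{lemma}\label{lem:split}
There is a decomposition $E=\OO_Y^{\oplus s}\oplus E'$, in which the first summand is generated by vector fields coming from $\ft$, and $E'$ has rank $d-s$ and trivial determinant.
\end{lemma}

\begin{proof}
Let $\lambda$ be a dominant weight, and consider the map $X\to\PP(V_\lambda)$ to the space of lines in the corresponding irreducible representation. For $x\in W$, let $p_x$ be a nonzero linear form on $V_\lambda$ which vanishes on all weight spaces except that of weight $x\lambda$. The unipotent radical of $B$ changes a weight vector by vectors of higher weight, so $p_w$ is nowhere zero on $X_w^\circ$. Likewise, $p_u$ is nowhere zero on $X^u_\circ$. Hence $f_\lambda=p_w/p_u$ is a unit on $R^\circ_{u,w}$, and $df_\lambda/f_\lambda$ is a global section of $E^*=\Omega^1_Y(\log D)$.

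Each $\xi\in\ft$ defines a global section of $E$. Since $f_\lambda(ty)=(w\lambda-u\lambda)(t)\,f_\lambda(y)$ for $t\in T$, the contraction of $\xi$ with $df_\lambda/f_\lambda$ is the constant $(w\lambda-u\lambda)(\xi)$. The dominant weights span $\ft^*$, so we can choose $\lambda_1,\dots,\lambda_s$ and $\xi_1,\dots,\xi_s$ for which the matrix of contractions is the identity. This gives maps $\OO_Y^{\oplus s}\to E\to\OO_Y^{\oplus s}$ whose composition is the identity, and we let $E'$ be the kernel of the second one.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:bigcell}.

\begin{lemma}\label{lem:selfdual}
For some $k\geq 0$ we have $E\oplus\OO_Y^{\oplus k}\simeq E^*\oplus\OO_Y^{\oplus k}$.
\end{lemma}

\begin{proof}
Let $Q$ be the concatenation of the reduced words for $w$ and $u^{-1}w_0$ that underlie the two resolutions, and let $n$ be its length. The Bott--Samelson variety $Z_Q$ is a closed subvariety of
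\[
F_n=G\times^B\cdots\times^B G/B\qquad(n\text{ factors}),
\]
and we write $\mu:F_n\to X$ for the multiplication map. By \cite{Escobar}, $Y$ is identified with $Z_Q\cap\mu^{-1}(w_0B/B)$. Under this identification, $D$ is cut out by the boundary of $Z_Q$.

Lu and Mouquin \cite{LM} show that $F_n$ has a $T$-invariant Poisson structure whose $T$-orbits of symplectic leaves are the non-empty sets
\[
\bigl(Bx_1B\times^B\cdots\times^B Bx_nB/B\bigr)\cap\mu^{-1}(X^x_\circ),\qquad x_1,\dots,x_n,x\in W.
\]
As $X^{w_0}_\circ$ is a point, $Y$ and the components of $D$ are unions of such sets, and $Y\setminus D$ is a single one. Thus $Y$ inherits a Poisson bivector $\Pi$ for which every component of $D$ is a Poisson divisor. If $z$ is a local equation of $D$ at a smooth point, then $\{z,-\}$ is divisible by $z$. It follows that $\Pi$ is a section of $\bigwedge^2E$ outside codimension two, and hence everywhere. It defines a skew-symmetric map $\Pi^\sharp:E^*\to E$.

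Fix $y\in Y\setminus D$. Since $Y\setminus D$ is the $T$-orbit of one leaf, there is a subspace $\ft_0\subseteq\ft$ mapping isomorphically onto a complement of the image of $\Pi^\sharp$ in the fiber $E_y$. Consider
\[
\Psi:E^*\oplus(\ft_0\otimes\OO_Y)\to E\oplus(\ft_0^*\otimes\OO_Y),\qquad
(\theta,\xi)\mapsto(\Pi^\sharp\theta+\xi,\ \theta|_{\ft_0}).
\]
If $(\theta,\xi)$ is in the kernel at $y$, then $\xi=0$ and $\Pi^\sharp\theta=0$. By skew-symmetry $\theta$ vanishes on the image of $\Pi^\sharp$. It also vanishes on $\ft_0$, so $\theta=0$. Hence $\det\Psi$ is a nonzero section of a trivial line bundle on the projective variety $Y$, and $\Psi$ is an isomorphism.
\end{proof}

\section{Restriction to surfaces}\label{sec:surfaces}

In this section we fix $v$ with $\ell(v)=d-2$, and realize $a^v_{u,w}$ as a second Chern number on a surface. Let $\rho:Z^v\to X$ be a Bott--Samelson resolution of $X^v$, and set
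\[
\mathcal{S}=\{(y,g,z)\in Y\times G\times Z^v:\pi(y)=g\cdot\rho(z)\}.
\]
The map $G\times Z^v\to X$ is smooth, because it is $G$-equivariant with smooth source and homogeneous target. Its base change $q:\mathcal{S}\to Y$ is then smooth, and $\mathcal{D}=q^{-1}(D)$ has simple normal crossings.

Let $S$ be the fiber of $\mathcal{S}\to G$ over a general element $g$. We apply generic smoothness to $\mathcal{S}$ and to all intersections of components of $\mathcal{D}$. It follows that $S$ is a smooth projective surface, possibly empty or disconnected, and that $D_S=\mathcal{D}\cap S$ has simple normal crossings. Write $E_S$ for the pullback of $E$ to $S$. Since $q_*[S]=\pi^*[X^v]\cap[Y]$, formula \eqref{eq:a-integral} becomes
\begin{equation}\label{eq:a-c2}
a^v_{u,w}=\int_S c_2(E_S).
\end{equation}

We use two results about a connected smooth projective surface $\Sigma$.
\begin{enumerate}
\item[(B1)] (Bogomolov \cite{Bog}.) If $\mathcal{V}$ is a rank two bundle on $\Sigma$ with trivial determinant and $c_2(\mathcal{V})<0$, then $\mathcal{V}$ has an invertible subsheaf $M$ with $M^2>0$ and $M\cdot H>0$ for $H$ ample. In particular, $M$ is big.
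\item[(B2)] (Bogomolov--Sommese, see \cite[Corollary~6.9]{EV}.) If $C\subset\Sigma$ is a reduced normal crossings divisor and $M$ is a big line bundle, then every map $M\to\Omega^1_\Sigma(\log C)$ is zero.
\end{enumerate}
Statement (B2) is usually given for simple normal crossings, and the general case follows by blowing up the nodes. Playing these two results against each other is Bogomolov's method for proving $c_1^2\leq 4c_2$ on surfaces of general type. What lets us apply the method to $E_S$ is that $S$ moves in a family covering $Y$.

\begin{lemma}\label{lem:nobig}
Let $S'$ be a connected component of $S$, and let $f:S'\to\Sigma$ be a birational morphism to a smooth projective surface, such that $C=f_*(D_S\cap S')$ has normal crossings. If $M$ is a big line bundle on $\Sigma$ and $P$ is an $f$-exceptional divisor, then
\[
H^0\bigl(S',E_S^*\otimes f^*M^{-1}(P)\bigr)=0\qquad\text{and}\qquad H^0\bigl(S',f^*M^{-1}(P)\bigr)=0.
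\]
\end{lemma}

\begin{proof}
Let $U\subseteq\Sigma$ be an open set with finite complement over which $f$ is an isomorphism. Sections over $U$ of a vector bundle on $\Sigma$ extend to $\Sigma$. Thus $H^0(U,M^{-1})=H^0(\Sigma,M^{-1})=0$, which gives the second vanishing.

Since $q$ is smooth, $E_S^*$ is a subbundle of $\Omega^1_{\mathcal{S}}(\log\mathcal{D})|_S$. Since $S$ is a fiber transverse to $\mathcal{D}$, there is an exact sequence
\[
0\to T_g^*G\otimes\OO_S\to\Omega^1_{\mathcal{S}}(\log\mathcal{D})|_S\to\Omega^1_S(\log D_S)\to 0.
\]
A section of $E_S^*\otimes f^*M^{-1}(P)$ gives a map $\varphi:M\to E_S^*$ over $U$. Its composition with $E^*_S\to\Omega^1_S(\log D_S)$ extends to a map $M\to\Omega^1_\Sigma(\log C)$, which is zero by (B2). Hence $\varphi$ takes values in the trivial bundle $T_g^*G\otimes\OO_U$, and it vanishes because $H^0(U,M^{-1})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
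By Lemma~\ref{lem:split} we have $c(E)=c(E')$, where $E'$ has rank $0$ or $2$ and trivial determinant. In view of \eqref{eq:a-integral}, it is enough to treat the case when $E'$ has rank $2$ and $\ell(v)=d-2$.

Suppose that $a^v_{u,w}<0$. By \eqref{eq:a-c2}, the pullback of $E'^*$ has negative second Chern number on some component $S'$ of $S$. By (B1) it contains a big invertible subsheaf, and so does $E_S^*|_{S'}$. This contradicts Lemma~\ref{lem:nobig}, applied with $f$ the identity map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bigcell}]
Translation by $w_0$ takes $R^\circ_{u,w}$ to $R^\circ_{w_0w,w_0u}$ and acts trivially on homology, so we may assume that $u=e$. We may also assume that $v\leq w$, since otherwise $a^v_{e,w}=0$.

\smallskip
\noindent{\bf Step 1: a model for $S$.} Set $\Sigma=Z_w\times_X gZ^v$, so that $S=\Sigma\times_X Z^e$. Writing $g=bb'$ with $b\in B$ and $b'\in B^-$, we see that $\Sigma$ is the translate of $Y_{v,w}$ by $b$. Let $\partial_w$ and $\partial^v$ be the pullbacks to $\Sigma$ of the boundaries of $Z_w$ and $gZ^v$. Then
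\begin{equation}\label{eq:K-Sigma}
K_\Sigma\sim-\partial_w-\partial^v.
\end{equation}
The projection $f:S\to\Sigma$ is an isomorphism over the preimage of the open cell $X^e_\circ$. Every component of $S$ meets this open set, because $D_S$ is a divisor. Hence $S$ is connected and $f$ is birational.

We check that $C=f_*D_S$ has normal crossings. Let $\Theta=X\setminus X^e_\circ$. A neighborhood of $X^x_\circ$ in $X$ is a product $X^x_\circ\times X_x^\circ$, in which $\Theta$ corresponds to $X^x_\circ\times(\Theta\cap X_x^\circ)$. If $\ell(x)\leq 2$ then $X_x^\circ$ is a vector space on which $T$ acts with linearly independent weights, so the $T$-stable hypersurface $\Theta\cap X^\circ_x$ is a union of coordinate hyperplanes. Thus $\Theta$ has normal crossings along the $B^-$-orbits of codimension at most two.

By Kleiman's theorem, a general $G$-translate of $Y_{v,w}$, together with all its boundary strata, is transverse to every $B^-$-orbit. This property is preserved under translation by $B^-$, and $B^-B$ is dense in $G$, so it holds for the translate by a general $b\in B$. In particular $\Sigma$ misses the orbits of codimension at least three. It follows that $C$, which is the union of $\partial_w$ and the preimage of $\Theta$, has normal crossings.

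\smallskip
\noindent{\bf Step 2: the two halves of the boundary.} For the pair $(v,w)$, the length difference and the reflection length are both equal to $2$. By Lemma~\ref{lem:split}, $R^\circ_{v,w}$ is a single $T$-orbit. So $\Sigma$ is a smooth toric surface, and $\partial_w+\partial^v$ is its toric boundary, a cycle of smooth rational curves.

For a regular dominant weight, the form $p_w$ vanishes on $X_w$ exactly along $X_w\setminus X_w^\circ$. Hence $\partial_w$ is the support of a nef and big effective divisor, and it is therefore big and connected. The same holds for $\partial^v$. Being a proper connected part of the cycle, $\partial^v$ is a chain of smooth rational curves, and
\begin{equation}\label{eq:chi0}
\chi(\OO_\Sigma(-\partial^v))=\chi(\OO_\Sigma)-\chi(\OO_{\partial^v})=0.
\end{equation}

\smallskip
\noindent{\bf Step 3: Riemann--Roch.} Let $L=f^*\OO_\Sigma(\partial^v)$. Lemma~\ref{lem:nobig} gives $H^0(S,E_S^*\otimes L^{-1})=0$. By Serre duality and \eqref{eq:K-Sigma},
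\[
H^2(S,E_S^*\otimes L^{-1})^*=H^0\bigl(S,E_S\otimes f^*\OO_\Sigma(-\partial_w)(P)\bigr),
\]
where $P$ is the relative canonical divisor of $f$. By Lemma~\ref{lem:selfdual}, $E_S$ is a direct summand of $E_S^*\oplus\OO_S^{\oplus k}$, so this group also vanishes by Lemma~\ref{lem:nobig}. Since $c_1(E_S)=0$, the Riemann--Roch theorem reads
\[
\chi(E_S^*\otimes L^{-1})=d\cdot\chi(L^{-1})-\int_Sc_2(E_S).
\]
We have $\chi(L^{-1})=0$ by \eqref{eq:chi0}, and we conclude from \eqref{eq:a-c2} that
\begin{equation}\label{eq:h1}
a^v_{e,w}=\dim H^1(S,E_S^*\otimes L^{-1})\geq 0.\qedhere
\end{equation}
\end{proof}

\begin{remark}
When $d-s\geq 4$, a negative value of $a^v_{u,w}$ still makes $E_S^*$ unstable on some component of $S$. The destabilizing subsheaf may then have rank at least two, and Lemma~\ref{lem:nobig} does not exclude this. This is why the proof of Theorem~\ref{thm:defect} does not extend to all pairs $(u,w)$.
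\end{remark}

\section{Bruhat paths and cells of small dimension}\label{sec:paths}

We now compare the low-dimensional terms of $\csm(R^\circ_{u,w})$ with CSM classes for Levi subgroups, and deduce Theorem~\ref{thm:small}.

A \defi{path} of length $m$ from $u$ to $w$ is a sequence $u=x_0<x_1<\cdots<x_m=w$ with $x_i=x_{i-1}s_{\beta_i}$ for positive roots $\beta_i$. The steps need not be covering relations. For a weight $\lambda$ we write $h_\lambda$ for the associated divisor class, which is nef when $\lambda$ is dominant. The Chevalley formula for CSM classes (\cite{AMSS,Su}, see also \cite[Theorem~4.2]{MNS}) states that
\[
h_\lambda\cdot\csm(X_w^\circ)=\sum_{\beta>0,\ ws_\beta<w}\langle\lambda,\beta^\vee\rangle\,\csm(X^\circ_{ws_\beta}).
\]
The classes $\ssm(X^u_\circ)=\csm(X^u_\circ)/c(T_X)$ form the basis dual to the classes $\csm(X_u^\circ)$ \cite{AMSS}. Moreover $\csm(R^\circ_{u,w})=\csm(X_w^\circ)\cdot\ssm(X^u_\circ)$ by transversality \cite{Sch}. Therefore
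\begin{equation}\label{eq:paths}
\int_X h_\lambda^m\cdot\csm(R^\circ_{u,w})=\sum_{\text{paths of length }m}\ \prod_{i=1}^m\langle\lambda,\beta_i^\vee\rangle.
\end{equation}
The powers $h_\lambda^m$ span $H^{2m}(X,\mathbb{Q})$, so \eqref{eq:paths} determines the $m$-dimensional part of $\csm(R^\circ_{u,w})$, which we denote by $\gamma_m(u,w)$. A path of length $m$ can exist only if $s\leq m\leq d$ and $m\equiv d\pmod 2$, and this proves \eqref{eq:range}.

Let $V_0=\im(u^{-1}w-1)\subseteq\ft^*$. This space has dimension $s$ and is spanned by roots \cite{Carter}. The \defi{span} of a path is the subspace spanned by $\beta_1,\dots,\beta_m$.

\begin{lemma}\label{lem:span}
The span of a path of length $m$ from $u$ to $w$ contains $V_0$ and has dimension at most $(m+s)/2$.
\end{lemma}

\begin{proof}
Let $y_i=s_{\beta_1}\cdots s_{\beta_i}$. Then $\im(y_i-1)$ lies in the span of $\beta_1,\dots,\beta_i$, which proves the first claim. The rank of $y_i-1$ differs from that of $y_{i-1}-1$ by at most one.

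Suppose that $\beta_i$ is not in the span of the previous roots. If $y_i\lambda=\lambda$, then $s_{\beta_i}\lambda-\lambda=y_{i-1}^{-1}\lambda-\lambda$ is both a multiple of $\beta_i$ and a combination of the previous roots, so it is zero. Hence the fixed space of $y_i$ is the intersection of $\beta_i^\perp$ with the fixed space $\im(y_{i-1}-1)^\perp$ of $y_{i-1}$, and the rank goes up by one at this step. If the span has dimension $r$ then there are $r$ such steps, so $s\geq r-(m-r)$.
\end{proof}

For a subspace $V\supseteq V_0$ spanned by roots, let $L_V\supseteq T$ be the Levi subgroup whose roots are the roots in $V$. Let $W_V$ be its Weyl group, and let $i_V:L_V/(B\cap L_V)\to X$ be the inclusion. Write $u=xu_V$ and $w=xw_V$, where $x$ has minimal length in the coset $uW_V=wW_V$.

The element $x$ sends the positive roots in $V$ to positive roots. For such a root $\beta$ and for $y\in W_V$, it follows that $xy<xys_\beta$ in $W$ if and only if $y<ys_\beta$ in $W_V$. So the paths from $u$ to $w$ whose span lies in $V$ correspond to the paths from $u_V$ to $w_V$ in $W_V$, with the same roots. By \eqref{eq:paths} for $L_V$, their contribution to $\gamma_m(u,w)$ is
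\[
\gamma_m^V=(i_V)_*\gamma_m(u_V,w_V),
\]
which we take to be zero if $u_V\not\leq w_V$. If Kumar's conjecture holds for $L_V$, then $\gamma^V_m$ is the class of an effective cycle, and hence a non-negative combination of Schubert classes.

\begin{lemma}\label{lem:levi}
We have $\gamma_s(u,w)=\gamma_s^{V_0}$. If $V_0$ contains fewer than $s+2$ positive roots, then
\[
\gamma_{s+2}(u,w)=\sum_V\gamma^V_{s+2},
\]
where $V$ runs over the subspaces of dimension $s+1$ which contain $V_0$ and are spanned by roots.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:span}, a path of length $s$ has span $V_0$, and a path of length $s+2$ has span $V_0$ or exactly one of the spaces $V$. The length of a path in $W_{V_0}$ is at most the number of positive roots in $V_0$. Under our hypothesis, no path of length $s+2$ can therefore have span $V_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
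We may assume that $u<w$, so that $s\geq 1$, and that $\ell(v)$ satisfies \eqref{eq:range} and is less than $d$.

If $G$ has semisimple rank at most two, then every class $[X^v]$ is a positive multiple of a product of nef divisor classes. Indeed, apart from the class of a point, it is pulled back from a quotient $G/P$ whose even Betti numbers are all equal to one. Products of nef divisor classes pair non-negatively with $\csm(R^\circ_{u,w})$ by the Chevalley formula. So the conjecture holds for such $G$, in agreement with Mihalcea's calculation.

Now let $G$ be arbitrary. If $\ell(v)\leq 2$ then $\ell(v)=s$, and Lemma~\ref{lem:levi} reduces the claim to rank at most two. The same lemma covers the case $s=1$, $\ell(v)=3$. If $d\leq 5$, then either $d\leq s+2$ and Theorem~\ref{thm:defect} applies, or $d=5$, $s=1$ and $\ell(v)\in\{1,3\}$. This proves the first assertion.

Next, the conjecture holds for all simply laced groups of semisimple rank at most three. Their only Richardson cell of dimension greater than five is $R^\circ_{e,w_0}$ in type $A_3$. For this cell, the case $\ell(v)=4$ is Theorem~\ref{thm:bigcell}, and the case $\ell(v)=2$ was treated above.

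Finally, let $G$ be simply laced. By Lemma~\ref{lem:levi} we get $a^v_{u,w}\geq 0$ when $\ell(v)=s=3$, which completes the case $\ell(v)\leq 3$. We also get it when $s=2$ and $\ell(v)=4$, because $V_0$ then contains at most three positive roots. If $d=6$, then either $s\geq 4$ and Theorem~\ref{thm:defect} applies, or $s=2$ and $\ell(v)\in\{2,4\}$.
\end{proof}

\section{Triple intersections}\label{sec:triple}

The surfaces of Section~\ref{sec:surfaces} depend on three Schubert conditions, and here we treat the three symmetrically. Let $w_1,w_2,w_3\in W$ satisfy $\ell(w_1)+\ell(w_2)+\ell(w_3)=2\ell(w_0)+2$. Let $S$ be the fiber product over $X$ of general translates of $Z_{w_1},Z_{w_2},Z_{w_3}$, and let $\partial S$ be the sum of the pullbacks of all three boundaries. Then $S\setminus\partial S$ is the intersection of three Schubert cells in general position. We assume that it is non-empty, and write $c_1,c_2$ for the Chern classes of $T_S(-\log\partial S)$.

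\begin{proposition}\label{prop:signature}
We have
\[
\int_S(2c_2-c_1^2)=a^{w_0w_3}_{w_0w_1,\,w_2}+a^{w_0w_1}_{w_0w_2,\,w_3}+a^{w_0w_2}_{w_0w_3,\,w_1}.
\]
In particular, Kumar's conjecture implies that $c_1^2\leq 2c_2$.
\end{proposition}

\begin{proof}
Let $A_i$ be the pullback to $S$ of $T_{Z_{w_i}}(-\log\partial Z_{w_i})$. Two general Borel subgroups are opposite, so the fiber product of the $i$-th and $j$-th factors is a translate of $Y_{w_0w_i,w_j}$. Let $E_{ij}$ be the pullback to $S$ of its logarithmic tangent bundle. By \eqref{eq:a-c2}, the three terms on the right are the second Chern numbers of $E_{12}$, $E_{23}$ and $E_{31}$.

All boundary strata meet transversally, so in the Grothendieck group of $S$ we have
\[
E_{ij}=A_i+A_j-T_X,\qquad T_S(-\log\partial S)=A_1+A_2+A_3-2T_X.
\]
It follows that $E_{12}+E_{23}+E_{31}=2T_S(-\log\partial S)+T_X$. The class $\ch_2(T_X)=\frac12\sum_{\alpha>0}h_\alpha^2$ is given by a $W$-invariant polynomial, so it vanishes. Since $c_1(E_{ij})=0$, we have $\ch_2(E_{ij})=-c_2(E_{ij})$. Applying $-\ch_2$ to both sides gives the formula.
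\end{proof}

\section{Rank strata of matrices}\label{sec:matrices}

The difficulty in the previous sections is that $E$ has few global sections. For spherical orbits the logarithmic tangent bundle is globally generated, and we can follow the argument of \cite{Huh}.

\begin{proof}[Proof of Theorem~\ref{thm:logconcave}]
Let $O\subset\PP^N$ be a spherical orbit of dimension $n$ for a group with Lie algebra $\mathfrak{h}$. Choose a smooth projective toroidal compactification $Y$ of $O$ which dominates the closure of $O$ in $\PP^N$. The boundary $D=Y\setminus O$ has simple normal crossings, and the action map
\[
\mathfrak{h}\otimes\OO_Y\to T_Y(-\log D)
\]
is surjective \cite{BB}. Let $K$ be its kernel, and let $k=\rk K$. After enlarging the group by a factor $\CC^*$ that acts trivially, we may assume that $k\geq 1$.

The bundle of lines $\PP(K)$ is an irreducible variety of dimension $n+k-1$, with a morphism to $\PP^N\times\PP(\mathfrak{h})$. Let $h$ and $\eta$ be the pullbacks of the two hyperplane classes. The total Segre class of $K$ is $c(K)^{-1}=c(T_Y(-\log D))$, so by \cite{Aluffi} we have
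\[
\gamma_j=\int_Y h^j\cdot c_{n-j}(T_Y(-\log D))=\int_{\PP(K)}h^j\,\eta^{n+k-1-j}.
\]
Since $\gamma_n=\deg\overline{O}>0$, the morphism is generically finite onto its image. Up to a positive factor, the $\gamma_j$ are therefore the bidegrees of an irreducible subvariety of a product of two projective spaces. Such a sequence is non-negative and log-concave, and has no internal zeros \cite[Theorem~21]{Huh12}.

The spaces of general, symmetric and skew-symmetric matrices have finitely many orbits under a Borel subgroup of the corresponding general linear group, or of the product of two such groups. Their projectivized rank strata are therefore spherical orbits, and Zhang's conjecture follows.
\end{proof}

\end{document}
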